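\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\def\a{\alpha}\def\b{\beta}\def\s{\sigma}\def\ka{\kappa}\def\ep{\epsilon}
\def\lg{\langle}\def\rg{\rangle}\def\ov{\overline}
\def\ZZ{\mathbb{Z}}\def\MM{\mathcal{M}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\Aut{\mathrm{Aut}}\def\GL{\mathrm{GL}}\def\lcm{\mathrm{lcm}}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Regular Cayley Maps of Abelian Groups on All Closed Surfaces:\\ Classification and Enumeration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Du, Yu and Luo classified the regular Cayley maps of $\ZZ_p^n$ on orientable surfaces, with the group preserving the orientation. Here the group is an arbitrary finite abelian group, the surface is arbitrary, and the group may reverse the orientation. We prove that, up to Petrie duality, such a map is either an oriented Cayley map, described by an ideal of $\ZZ[t,t^{-1}]$, or a member of an explicit list. The maps in this list are counted and their genera are found. In particular, all non-orientable regular Cayley maps of abelian groups are determined.
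\end{abstract}

\section{Introduction}

A {\it map} in this paper is a 2-cell embedding of a finite connected simple graph in a closed surface, orientable or not. It is {\it regular} if its automorphism group is transitive on flags. It is {\it orientably-regular} if it is orientable and its orientation preserving automorphisms are transitive on arcs. The {\it Petrie dual} $\MM^P$ of $\MM$ has the same graph and the same automorphism group, and its faces are the zigzag walks of $\MM$. To leave out cycles and single edges, we always assume that the valency $d$ is at least $3$.

We call $\MM$ a {\it Cayley map} of $G$ if $G\le\Aut(\MM)$ acts regularly on the vertices. It is {\it rotational} if some automorphism turns the edges at a vertex by one step. The rotational Cayley maps are those which are regular, orientably-regular, or Petrie duals of orientably-regular maps. The pair $(\MM,G)$ is {\it oriented} if $\MM$ is orientable and $G$ preserves the orientation. It is {\it mixed} if neither $(\MM,G)$ nor $(\MM^P,G)$ is oriented.

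\vskip 3mm
Oriented Cayley maps go back to Biggs \cite{Big}, and their regularity is governed by the skew-morphisms of \cite{JS}. For abelian groups they were studied by Conder, Jajcay and Tucker \cite{CJT}; see also \cite{Chen,He}. Classifications are known for cyclic groups \cite{CT}, for dihedral groups \cite{KK}, and for $\ZZ_p^n$ by Du, Yu and Luo \cite{DYL}.

Cayley maps without an orientation were considered in \cite{KwK,JSW}. The regular ones of $\ZZ_p^n$ are the subject of a paper of Yu \cite{Yu}, the closest earlier work. Di, Guo and Li \cite{DGL} treat maps whose valency is coprime to the number of vertices, and the case of dihedral groups is raised in \cite[Question 7.1]{YZ}. We deal with the following problem.

\vskip 3mm
{\it Classify the rotational Cayley maps of all finite abelian groups. Which of them are mixed, and which regular ones are non-orientable?}
\vskip 3mm

The difficulty is that the vertex stabiliser is now dihedral, so that It\^o's theorem no longer applies to $\Aut(\MM)$. Our first theorem describes this group.

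\begin{theorem}\label{main1}
Let $\MM$ be a rotational Cayley map of an abelian group $G$, let $X=\Aut(\MM)$, and let $r$ be a one-step rotation at a vertex. If $(\MM,G)$ is mixed, then $\MM$ is regular and $X$ has a normal subgroup $K=(G\cap K)\lg r^k\rg$ of one of three types:
\begin{enumerate}
\item[\rm(I)] $k=2$, $X/K\cong D_8$ and $GK/K\cong\ZZ_2$;
\item[\rm(II)] $k=3$, $X/K\cong S_4$, $GK/K\cong\ZZ_4$ and $d\in\{3,6\}$;
\item[\rm(III)] $k=4$, $X/K\cong S_4$, $GK/K\cong\ZZ_3$ and $d=4$.
\end{enumerate}
\end{theorem}

To state the classification we define four kinds of maps. The notations $\MM(X;r,\ell)$ and $\MM(X;a,b,c)$ are recalled in Section 2.

\vskip 2mm
{\bf (O)} Let $J$ be an ideal of $\Lambda=\ZZ[t,t^{-1}]$ and let $R=\Lambda/J$. Call $J$ {\it admissible} if $t$ has order at least $3$ in $R$ and one of the following holds:
\begin{enumerate}
\item[(N)] $R$ is finite, $t-1$ is a unit of $R$, and $-1\in\lg t\rg$;
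\item[(B)] $J=(t-1)I$ for an ideal $I$ of finite index in $\Lambda$.
\end{enumerate}
The maps $r:v\mapsto tv$ and $\ell:v\mapsto1-v$ permute the finite set $V=\{0,1\}+(t-1)R$. Put $\MM(J)=\MM(\lg r,\ell\rg;r,\ell)$. For $\theta\in R$ put
$$G_\theta=\{v\mapsto u+v+\theta uv\mid u\in V\}.$$
Let $J^*$ be the image of $J$ under $t\mapsto t^{-1}$.

\vskip 2mm
{\bf (I)} Put $\a=(cb)^4$ and $\b=(acb)^4$, and let
$$\widetilde X=\lg a,b,c\mid a^2=b^2=c^2=(ac)^2=[a,\a]=[a,\b]=1\rg.$$
For $m\ge2$, let $\cA_i(m)$ be the regular map whose group is obtained from $\widetilde X$ by adding $(ab)^{2m}=1$ and the relations in column $i$ below. Here $z=[(ab)^m,c]$ for even $m$. The last row defines a number $q_i$.
{\small
$$\begin{array}{|c|c|c|c|c|c|c|c|}\hline
i&1&2&3&4&5&6&7\\\hline
m&\text{any}&2\mid m&4\mid m&2\mid m&4\mid m&8\mid m&8\mid m\\\hline
&\a=1&\a=z&\a=1&\a=1&\a=z&\a=1&\a=z\\
&\b=1&\b=z&\b=z&\b^2=1&\b^2=1&\b^2=z&\b^2=z\\\hline
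q_i&2&2&2&4&4&4&4\\\hline
\end{array}$$}

{\bf (II)} Let $X=S_4\times\lg x,w\rg$ and $(a,b,c)=((12),(23)x,(34)w)$. The map is called $\cT_1$ if $x=w=1$, and $\cT_2$ if $x=1$ and $o(w)=2$. It is called $\cB(n)$ if $x,w$ are involutions generating $D_{2n}$, where $n\ge3$. Thus $\cT_1$ is the tetrahedron and $\cT_2^P$ is the cube.

The map $\cB^*$ has as its group the central product $\GL(2,3)\circ D_8$, with $(a,b,c)=(a_1x,b_1,c_1w)$. Here $x,w$ are involutions generating $D_8$, and $a_1,b_1,c_1$ are involutions generating $\GL(2,3)$ with $(a_1b_1)^3=(b_1c_1)^3=1$ and $(a_1c_1)^2=-1$.

\vskip 2mm
{\bf (III)} Let $3\mid n$ and $\eta\in\ZZ_2$. Let $D=\lg b,c\rg\cong D_{4n}$ act on $E=\lg a_0,a_1,a_2\rg\cong\ZZ_2^3$ by $a_i^c=a_{-i}$ and $a_i^b=a_{-i-1}$, with indices modulo $3$. Put $a=a_0$ and $\omega=a_0a_1a_2$. The map $\cW(n,\eta)$ has the group $(E\rtimes D)/\lg(bc)^n\omega^\eta\rg$.

\begin{theorem}\label{main2}
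Let $\MM$ be a rotational Cayley map of an abelian group $G$. After replacing $\MM$ by $\MM^P$ if necessary, one of the following holds.
\begin{enumerate}
\item[\rm(1)] $(\MM,G)$ is oriented and isomorphic to $(\MM(J),G_\theta)$, where $J$ is admissible and $1+\theta t^i\in-\lg t\rg$ for all $i$.
\item[\rm(2)] $(\MM,G)$ is mixed, and $\MM$ and $G$ are isomorphic to a map and a group in the same row of the following table.
\end{enumerate}
{\small
$$\begin{array}{|c|l|c|l|}\hline
\text{\rm type}&\MM&d&G\\\hline
{\rm I}&\cA_i(m),\ i\le3&2m&\ZZ_2\times\ZZ_{2m};\ \text{\rm also }\ZZ_2^2\times\ZZ_m\text{ \rm if }i=2,\ m\equiv2\ ({\rm mod}\ 4)\\
&\cA_i(m),\ i\ge4&2m&\ZZ_2^2\times\ZZ_{2m}\\\hline
{\rm II}&\cT_1&3&\ZZ_4\\
&\cT_2&3&\ZZ_4\times\ZZ_2\\
&\cB(n)&6&\ZZ_4\times\ZZ_n;\ \text{\rm also }\ZZ_4\times\ZZ_2^2\text{ \rm if }n=4\\
&\cB^*&6&\ZZ_8\times\ZZ_2\\\hline
{\rm III}&\cW(n,0)&4&\ZZ_2\times\ZZ_n\\
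&\cW(n,1)&4&\ZZ_{2n}\\\hline
\end{array}$$}
Conversely, every pair described in {\rm(1)} or {\rm(2)} occurs.
\end{theorem}

\begin{theorem}\label{main3}
The non-orientable regular maps which are Cayley maps of abelian groups are exactly the following, and no two of them are isomorphic:
\begin{enumerate}
\item[\rm(1)] $\MM(J)^P$, where $J=J^*$ is admissible of kind {\rm(N)};
\item[\rm(2)] $\cW(n,1)$, where $3\mid n$.
\end{enumerate}
Both the map and its Petrie dual are non-orientable only for $\cW(n,1)$ with $6\mid n$.
\end{theorem}

\begin{theorem}\label{main4}
The maps in mixed pairs are enumerated in Lemma~\ref{count}, and their genera are given by Lemma~\ref{genus}.
\end{theorem}

Some remarks are in order.

\vskip 2mm
(1) By the table, a mixed pair exists only if $G$ has even order and has a cyclic subgroup of index at most $4$.

(2) The new part of Theorem~\ref{main2} is part (2). Part (1) puts the metabelian approach of \cite{CJT,CT} into ring form, as Chen \cite{Chen} did for balanced maps. It is a parametrisation. In kind (N) the value $\theta=0$ is always allowed, but we do not list all solutions $\theta$. Theorem~\ref{main3} does not need such a list.

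(3) Corollary~\ref{elem} specialises the results to $\ZZ_p^n$ and recovers the classification in \cite{DYL}. In view of \cite{Yu}, no novelty is claimed for that case.

(4) Some of the individual maps are known. For example, for $i\le3$ the map $\cA_i(m)$ embeds $K_{2m,2m}$, so it occurs in \cite{DJKNS,Jon}.

\vskip 3mm
Section 2 collects preliminary results and Section 3 treats oriented pairs. Theorem~\ref{main1} is proved in Section 4, Theorem~\ref{main2} in Sections 5 and 6, and Theorems~\ref{main3} and \ref{main4} in Sections 7 and 8. Groups act on the right, and we use the following notation.

\vskip 2mm
{\it $o(g)$: the order of $g$; \quad $[g,h]=g^{-1}h^{-1}gh$;

$G_X$, $G^X$: the core and the normal closure of $G$ in $X$;

$O_2(X)$: the largest normal $2$-subgroup of $X$;

$O^2(X)$: the subgroup generated by the elements of odd order;

$D_{2n}$: the dihedral group of order $2n$; \quad $V_4$: the normal four-group of $S_4$.}

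\section{Preliminary Results}

An orientably-regular map is written $\MM(X;r,\ell)$. Here $X=\lg r,\ell\rg$ is the orientation preserving group, $r$ is a one-step rotation at a vertex, and $\ell$ is the half-turn about an incident edge. The graph is simple if and only if $\lg r\rg\cap\lg r\rg^\ell=1$.

A regular map is written $\MM(X;a,b,c)$, where $a,b,c$ are involutions generating the full group $X$ and $[a,c]=1$. The subgroups $H=\lg a,b\rg$, $\lg a,c\rg$ and $\lg b,c\rg$ stabilise a vertex, an edge and a face. We put $r=ab$ and $C=\lg r\rg$, and call the elements of $H\setminus C$ {\it reflections}. The following facts are standard.
\begin{itemize}
\item The graph is simple if and only if $H\cap H^c=\lg a\rg$, and then $H_X=1$.
\item The Petrie dual is $\MM(X;a,b,ac)$.
\item The map is orientable (respectively bipartite) if and only if some homomorphism $X\to\{\pm1\}$ sends $(a,b,c)$ to $(-1,-1,-1)$ (respectively $(1,1,-1)$). So the Petrie dual of an orientable regular map is orientable exactly when the map is bipartite.
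\end{itemize}
In both notations, isomorphisms of maps correspond to group isomorphisms matching the generators.

\begin{prop}\label{ito}
A product of two abelian subgroups is metabelian {\rm\cite{Ito}}. A finite product of a nilpotent subgroup and a subgroup having a cyclic subgroup of index $2$ is soluble {\rm\cite[Satz 4]{HI}}.
\end{prop}

\begin{lem}\label{basic}
Let $X=GH$ with $G$ abelian.
\begin{enumerate}
\item[\rm(1)] A subgroup $Y\ge G$ equals $G(Y\cap H)$, and a subgroup $Y\ge H$ equals $(Y\cap G)H$.
\item[\rm(2)] $C_H(G)\le H_X$. In particular $G\cap H\le H_X$, and $C_X(G)=G$ if $H_X=1$.
\end{enumerate}
\end{lem}
\demo Part (1) is the modular law. Part (2) follows from $H_X=\bigcap_{g\in G}H^g$. \qed

\begin{lem}\label{mixed}
A rotational Cayley map $\MM$ of $G$ gives a mixed pair if and only if $\MM$ is regular and $GC$ is not a subgroup.
\end{lem}
\demo If $\MM$ is not regular, then $\Aut(\MM)$ is regular on arcs with cyclic vertex stabiliser. An edge-reversing involution is a half-turn in one of $\MM$ and $\MM^P$. That map is orientable and all its automorphisms preserve the orientation.

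Let $\MM$ be regular. If $(\MM,G)$ or $(\MM^P,G)$ is oriented, then $GC$ is the orientation preserving group. Conversely, if $GC$ is a subgroup, it has index $2$, avoids $a$ and $b$, and avoids one of $c$ and $ac$. So it is the orientation preserving group of $\MM$ or of $\MM^P$. \qed

The next observation is in the spirit of \cite{CJT}.

\begin{lem}\label{meta}
Let $X=\lg r,\ell\rg$ be finite and metabelian, with $\ell^2=1$ and $\lg r\rg\cap\lg r\rg^\ell=1$. Then $X'$ is generated by the $\lg r\rg$-conjugates of $[\ell,r]$, it is inverted by $\ell$, and $X'\cap\lg r\rg=1$.
\end{lem}
\demo The actions of $r$ and $\ell$ on $X'$ commute, and $\ell$ inverts $[\ell,r]$. So the $\lg r\rg$-conjugates of $[\ell,r]$ generate a normal subgroup inverted by $\ell$, which must be $X'$. Hence $\ell$ normalises $X'\cap\lg r\rg$, and this subgroup is trivial. \qed

\section{Oriented Pairs}

If $(\MM,G)$ is oriented and $G$ is abelian, then the orientation preserving group $G\lg r\rg$ is metabelian. So the next two lemmas prove Theorem~\ref{main2}(1) and its converse.

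\begin{lem}\label{MJ}
The rule $J\mapsto\MM(J)$ is a bijection from admissible ideals to isomorphism classes of maps $\MM(X;r,\ell)$ with $X$ metabelian. The map $\MM(J)$ is bipartite exactly in kind {\rm(B)}, and it is regular exactly when $J=J^*$.
\end{lem}
\demo Let $J$ be admissible and $X=\lg r,\ell\rg$. The element $[\ell,r]$ is the translation by $t-1$, so $X'$ is the group of translations by $(t-1)R$. Hence $X$ is metabelian and transitive on $V$, the stabiliser of $0$ is $\lg r\rg$, and only the identity fixes both $0$ and $1$. So the graph is simple. It is bipartite if and only if $\ell\notin X'\lg r\rg$, that is, in kind (B).

The annihilator of the $\Lambda$-module $X'$ is $J$ in kind (N) and $I$ in kind (B). So the map determines $J$. Replacing $r$ by $r^{-1}$ replaces $J$ by $J^*$, which gives the last assertion.

Conversely, let $\MM(X;r,\ell)$ have $X$ metabelian, and let $v_0$ be the vertex fixed by $r$. By Lemma~\ref{meta}, $X'\cong\Lambda/I$ for some $I$, with $r$ acting as $t$ and $\ell$ as $-1$, and $X'$ is semiregular on the vertices.

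Suppose $\ell=r^j\tau$ with $\tau\in X'$. Then $X'$ is regular on the vertices, $t^j=-1$, and $\tau$ generates the module $X'$. Also $X'=[X',r]$, so $t-1$ is a unit. Identifying $\tau$ with $1$, we get $\MM(I)$, of kind (N).

Otherwise $X'$ has two orbits, containing $v_0$ and $v_0^\ell$. Put $J=(t-1)I$. Identify $X'$ with $(t-1)R$ so that $[\ell,r]$ becomes $t-1$. Identify the two orbits with $(t-1)R$ and $1+(t-1)R$ so that $v_0=0$ and $v_0^\ell=1$. Since $[\ell,r]$ sends $v_0^\ell$ to $v_0^{\ell r}$, the elements $r$ and $\ell$ act as $v\mapsto tv$ and $v\mapsto1-v$. \qed

\begin{lem}\label{theta}
The abelian vertex-regular subgroups of the orientation preserving group $X$ of $\MM(J)$ are the $G_\theta$ for which $1+\theta t^i\in-\lg t\rg$ for all $i$.
\end{lem}
\demo The neighbours of $0$ are the $t^i$, and the elements of $X$ sending $0$ to $t^i$ are the maps $v\mapsto t^i+\lambda v$ with $\lambda\in-\lg t\rg$. An abelian regular subgroup $G$ contains some $v\mapsto1+(1+\theta)v$. This commutes with $v\mapsto u+\lambda v$ if and only if $\lambda=1+\theta u$. So $G=G_\theta$ and the condition holds.

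Conversely, under the condition the maps $v\mapsto t^i+(1+\theta t^i)v$ lie in $X$ and commute. They generate a transitive group because the graph is connected. This group is regular by Lemma~\ref{basic}(2), so it is $G_\theta$. \qed

\section{Structures of $\Aut(\MM)$}

In Sections 4--6, whenever a mixed pair $(\MM,G)$ is given, $G$ is abelian and $\MM=\MM(X;a,b,c)$. So $X=GH$, $G\cap H=1$ and $H_X=1$. The group $X$ is soluble by Proposition~\ref{ito}.

Let $k$ be the least divisor of $d$ such that $Y=G\lg r^k\rg$ is a subgroup. By Lemma~\ref{mixed}, $k>1$. Put $K=Y_X$ and $G_0=G\cap K$. Since $X=YH$ and $\lg r^k\rg\lhd H$, we have $K=G_0\lg r^k\rg$. Bars denote images in $X/K$. Theorem~\ref{main1} follows from Lemmas~\ref{top} and \ref{T}.

\begin{lem}\label{top}
The triple $(\ov X,\ov G,k)$ is $(D_8,\ZZ_2,2)$, $(S_4,\ZZ_4,3)$ or $(S_4,\ZZ_3,4)$.
\end{lem}
\demo We work in $\ov X$ and omit the bars. Then $X=GH$, $G\cap H=1$, $H\cong D_{2k}$ and $G_X=1$. The choice of $k$ gives:
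\begin{center}
$(*)$\quad if $1\ne U\lhd X$, then $GU\cap H$ contains a reflection.
\end{center}
In particular, every minimal normal subgroup is a $2$-group.

\vskip 2mm
{\it Case 1: $k$ is not a power of $2$.} Let $O\ne1$ be the odd part of $C$, let $U$ be a minimal normal subgroup, and let $\tau\in GU\cap H$ be a reflection. By Lemma~\ref{basic}(2), the core of $HU/U$ contains the image of $\tau$. So it contains the image of $O=[O,\tau]$, as a normal Hall subgroup. Hence $OU\lhd X$, and $X=UN$ with $N=N_X(O)\ge H$ by the Frattini argument. By $(*)$, $O$ is not normal in $X$. So $N\cap U=C_U(O)=1$.

The abelian group $G$ is transitive on the cosets of $N$, so $G\cap N$ lies in the kernel $C_N(U)$ of this action. Thus $C_N(U)=(G\cap N)C_H(U)$, and $H$ is irreducible on $U$. Since $O$ does not centralise $U$, we have $C_H(U)\le C$. Now $(*)$ gives $C_N(U)=1$. Therefore $X=U\rtimes H$ and $O_2(H)=1$, so $k$ is odd.

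As $|G|=|U|$, the group $GU$ is a $2$-group, and so $GU=U\lg\tau\rg$. Hence $\tau$ centralises the hyperplane $G\cap U$ of $U$. Since $H=\lg\tau,\tau^r\rg$ and $C_U(H)=1$, we get $|U|=4$ and $X\cong S_4$. The only complements to $H\cong S_3$ other than $U$ are cyclic, so $G\cong\ZZ_4$.

\vskip 2mm
{\it Case 2: $X$ is a $2$-group.} Let $1\ne gh\in Z(X)$ with $g\in G$, $h\in H$. Then $1\ne h\in C_H(G)$, so $H_X\ne1$, and $H$ contains a central involution of $X$. By $(*)$ it is a reflection, so $k=2$. Now $X$ acts faithfully on the four cosets of $G$, and $G\neq1$ because $GC$ is not a subgroup. Hence $X\cong D_8$.

\vskip 2mm
{\it Case 3: $H$ is a $2$-group but $X$ is not.} The odd part $O$ of $G$ is a Hall subgroup of $X$ which is not normal. Let $N$ be a maximal subgroup containing $N_X(O)$. By the Frattini argument $N$ is not normal. Write hats for images modulo $N_X$. Then $\widehat X=U\rtimes\widehat N$ is primitive of degree $|U|=2^j\ge4$, and $O_2(\widehat N)=1$.

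The group $\widehat H$ is transitive, so $\widehat H\cap\widehat N$ is core-free in $\widehat H$ and has order at most $2$. Hence $\widehat G\lhd\widehat N$, and so $|\widehat G|$ is odd. Then $\widehat H$ is a Sylow $2$-subgroup and contains $U$, which forces $|U|=4$. As $X$ is generated by involutions, $\widehat X\cong S_4$, $\widehat G\cong\ZZ_3$ and $\widehat H\cong D_8$. Finally, $GN_X\cap H$ is the kernel of $H\to\widehat H$ and lies in $C$. So $N_X=1$ by $(*)$. \qed

For the rest of this section let $\ov X\cong S_4$, and put $x=r^k$. In both types $\ov GV_4\cap\ov H\not\le\ov C$, and $\ov G{}^{\ov X}\ge A_4$. So the normal subgroup $G^X\cap H$ of $H$ contains a reflection, and $|X:G^X|\le2$.

\begin{lem}\label{chief}
Let $U$ be a chief factor of $X$ below $K$. Then $X''$ centralises $U$, and $|U|=2$ if $|U|$ is even.
\end{lem}
\demo Passing to a quotient, we may assume that $U$ is a minimal normal $p$-subgroup. We use only $X=GH$, $U\le G\lg x\rg$ and $|X:G^X|\le2$. If $G$ centralises $U$, then so does $G^X$, and $|U|=p$. So assume that $U_1=[U,G]\ne1$.

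We have $GU=G\lg u\rg$ for a $p$-element $u\in\lg x\rg$. Since $[u,G]\le U$, the $p$-group $\lg u\rg U$ is normal in $X$. Hence it centralises $U$ and is abelian. Write $u=gv$ with $g\in G$, $v\in U$. Then $g$ commutes with $v$, so $U=(U\cap G)\lg v\rg$, and $G$ centralises the hyperplane $U_0=U\cap G$. The set
$$\Sigma=\{[u,h]\mid h\in G\}=\{[v,h]\mid h\in G\}$$
generates $U_1$. Since $X=HG$, the conjugacy class of $u$ is $u\Sigma\cup u^{-1}\Sigma^{-1}$. So
\begin{equation}\label{class}
u^h\Sigma^h\subseteq uU_1\cup u^{-1}U_1\qquad\text{for all }h\in X.
\end{equation}

Suppose that $G$ centralises $U/U_0$. Then $\Sigma=U_1\le U_0$. If $p$ is odd, \eqref{class} gives $|U_1^h:U_1^h\cap U_1|\le2$, so $U_1^h=U_1$. If $p=2$, then $\lg u^2\rg$ is the Frattini subgroup of $\lg u\rg U$. It is normal in $X$, so it meets the non-cyclic group $U$ trivially. Hence $u=u^{-1}$ or $uU\ne u^{-1}U$, and again \eqref{class} gives $U_1^h=U_1$. This contradicts the minimality of $U$.

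So some element of $G$ has an eigenvalue $\ne1$ on $U/U_0$, and $p$ is odd. The abelian group $G$ preserves the corresponding eigenline in $U$, so $|U_1|=p$. If $|\Sigma|\ge3$, then two elements of $u^h\Sigma^h$ lie in the same coset in \eqref{class}. Hence $U_1^h=U_1$ for all $h$, and $|U|=p$. If $|\Sigma|=2$, the class of $u$ consists of at most two pairs of mutually inverse elements. Then $X$ acts on it as a subgroup of $D_8$, and the kernel centralises $\lg u\rg^X\ge U$. \qed

\begin{lem}\label{T}
There is a normal subgroup $T\cong\ZZ_2^2$ or $Q_8$ of $X$ such that $\ov T=V_4$, $T\cap K=T'$ and $[T,K]=1$. Some reflection $\tau\in GT\cap H$ centralises $K$. Moreover $x^2=1$, and $x=1$ if $k=4$.
\end{lem}
\demo By Lemma~\ref{chief}, $X''$ centralises all factors of a chief series through $K$, so it is nilpotent. Hence $F=O_2(X)$ maps onto $V_4$. Put $O=O^2(X)$ and $T=[F,O]$. Then $\ov T=V_4$, and $T=[T,O]$ by coprime action.

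All $2$-chief factors below $K$ are central, so $O$ centralises $F\cap K$ and $[F,K,O]=1$. An element of odd order in $K$ centralises $F/(F\cap K)$ and $F\cap K$, and hence $F$. So $K/C_K(F)$ is a $2$-group. It is therefore centralised by $O$, that is, $[K,O,F]=1$. The three subgroups lemma gives $[T,K]=1$.

Now $T\cap K\le Z(T)$ has index $4$ in $T$, so $|T'|\le2$. The group $O$ acts on $T/T'=[T/T',O]$ through a group of order $3$, and so without fixed points. Thus $T\cap K=T'$, and $T\cong\ZZ_2^2$ or $Q_8$.

Since $\ov GV_4\cap\ov H\not\le\ov C$, there is a reflection $\tau=g\rho$ with $g\in G$, $\rho\in T$. It acts on $K$ as $g$ does. So it centralises $G_0$, and $[K,g]=[K,\tau]=\lg x^2\rg$. This subgroup is normalised by $G$ and by $H$, so it is trivial. Hence $x^2=1$ and $\tau$ centralises $K$.

Let $k=4$. As $T'\le Z(X)\le G$, the group $GT\cap H$ has order at most $4$, and it maps onto $V_4$. So it contains an involution of $C$ mapping to $\ov r^{\,2}$. Therefore $d/4$ is odd, and $x=1$. \qed

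\section{Classification Theorem: Type I}

In any group generated by involutions $a,b,c$ with $[a,c]=1$, put
$$c'=ac,\quad e=c'^{\,b},\quad e'=c^b,\quad f=ce,\quad f'=e'c',\quad x=r^2,\quad y=x^c.$$
Then $\a=[c,e']$, $\b=[c',e]$ and $x=aa^b=cf'^{-1}e$. Put $\ka=\a^{-1}\b$.

In $\widetilde X$ each of $b,c,c'$ inverts $\a$ and $\b$. The quotient $\widetilde X/\lg\a,\b\rg$ is the symmetry group $[4,4]$ of the square tessellation, and $f,f'$ form a basis of its translation lattice. So $\widetilde K=\lg f,f',\a,\b\rg$ is the kernel of the homomorphism $\widetilde X\to D_8$ with $a\mapsto(bc)^2$, and $\a,\b$ are central in $\widetilde K$.

Moreover $\lg\a,\b\rg\cong\ZZ^2$. Indeed, the kernel of $\lg b,c,c'\mid b^2,c^2,c'^2,(cc')^2\rg\to[4,4]$ is the fundamental group of the plane punctured at the centres of $4$-fold rotation. These centres form two orbits. The total winding numbers about the two orbits map the kernel onto $\ZZ^2$, sending $\a,\b$ to a basis, and $b,c,c'$ act on this $\ZZ^2$ as $-1$.

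From the definitions we get $f^b=f'$, $f^c=f^{-1}$, $f'^{\,c}=\a f'$ and $f'^{\,e}=f'\b$. Consequently
\begin{gather}
x=ff'^{-1}\b^{-1},\quad y=f^{-1}f'^{-1}\ka,\quad [f',f]=[f',x]=[f,x]=\ka,\quad[y,x]=\ka^{-2},\label{e1}\\
x^j=f^jf'^{-j}\b^{-j}\ka^{-\binom j2},\qquad (f'x^s)^{cx^j}=\a\ka^{j-2js}f'y^s.\label{e2}
\end{gather}
In a quotient of $\widetilde X$ in which $\a^2=1$ we also have
\begin{equation}\label{e3}
x^jy^j=f'^{-2j}\b^{j^2}.
\end{equation}

Consider a quotient of $\widetilde X$ in which $x^m=1$, and let $K$ be the image of $\widetilde K$. Put $\mu=f'^{\,m}$ and $Q=\lg\a,\b,\mu\rg$. By \eqref{e1} and \eqref{e2}, $\ka^m=1$, $Q\le Z(K)$ and $f^m\in Q$. So $K/Q$ is a quotient of $\ZZ_m^2$. Put $\s=x^{m/2}$ if $m$ is even and $\s=1$ if $m$ is odd, and let $z=\s\s^c$. For even $m$ this is the element $z$ of Section 1.

\begin{lem}\label{exist}
The map $\cA_i(m)$ has a simple graph of valency $2m$, and its group $X$ has order $8m^2q_i$.
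\end{lem}
\demo The element $\s\in K$ inverts $z$, so $z^2=1$ whenever $z$ is central in $K$. Hence $\a^2=1$ in every column. By \eqref{e3}, $z=\mu^{-1}\b^{m^2/4}\in Q$ if $m$ is even, and $\mu^2=1$ if $m$ is odd. It follows that $|Q|\le q_i$ and $|X|\le8m^2q_i$.

We now construct a group of this order. For even $m$, let $Q$ be the abelian group of order $q_i$ generated by $\a,\b,z$ subject to $z^2=1$ and the relations of column $i$, and put $\mu=z\b^{m^2/4}$. For odd $m$, let $Q=\lg\mu\rg\cong\ZZ_2$ and $\a=\b=1$. In all cases $\a^m=\b^m=\mu^2=1$. So there is a group $K=\lg f,f',Q\rg$ of order $m^2q_i$, with $Q$ central, in which
$$[f',f]=\ka,\qquad f'^{\,m}=\mu,\qquad f^m=\mu\ka^{\binom m2}.$$
It is a quotient of $\widetilde K$. The actions of $b$ and $c$ preserve these relations if both invert $Q$, with one exception: for $i=4$ and $m\equiv2\pmod4$ we take $\b^b=\b$ and $\mu^b=\mu\b$. Thus the kernel of $\widetilde K\to K$ is normal in $\widetilde X$. By \eqref{e2} and \eqref{e3}, the quotient of $\widetilde X$ by this kernel satisfies the defining relations of $\cA_i(m)$, and $o(r)=2m$.

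It remains to show that $C\cap H^c=1$. Working in $K/Q\cong\ZZ_m^2$ we see that $\lg x\rg\cap\lg y\rg\le\lg\s\rg$. For even $m$ we have $\s^c\ne\s$, so $\lg x\rg\cap\lg y\rg=1$. Passing to $D_8$ shows that an odd power of $r$ in $H^c$ lies in $\lg y\rg b^c$. It is then an involution, so $m$ is odd and $i=1$. But then $f'^{-1}=rb^c\in\lg x,y\rg$. This is impossible, since $K=\lg x,f'\rg$ is abelian of order $2m^2$. \qed

\begin{lem}\label{Gj}
In the group of $\cA_i(m)$, let $\a\ka^j=z^\ep$, where $\ep\in\{0,1\}$ and $\ep=0$ if $m$ is odd. Put $h=f'\s^\ep$. Put $\b_1=\b$ if $\b^2=1$, and $\b_1=\b\s$ otherwise. Then
$$G(j)=\lg cx^j,h,\b_1,z\rg$$
is abelian and vertex-regular, and it gives a mixed pair. The value $j=0$ is always allowed, and the groups $G(j)$ are, up to isomorphism, those listed in Theorem~\ref{main2}.
\end{lem}
\demo By \eqref{e1}, $\s$ is central in $K$ unless $i=4$ and $m\equiv2\pmod4$. In that case $\ep=0$ and $\b_1=\b$. So $A=\lg h,\b_1,z\rg$ is always abelian, with $h^m=\mu$ and $|A|\le mq_i$. Also $A\lg x\rg=K$, so $|A|=mq_i$.

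The element $cx^j$ centralises $\b_1$ and $z$, and it centralises $h$ by \eqref{e2}. Since $x^jh^j\in f^j\s^{\ep j}Q$ and $c$ inverts $f$ and $Q$, we get $(cx^jh^j)^2=z^{\ep j}$. Hence $G(j)$ is abelian of order $2mq_i$, and $G(j)H=X$. The image of $G(j)C$ in $D_8$ is not a subgroup, so the pair is mixed.

The order of $h$ modulo $Q$ is $m$, and $\mu=1$ only for $i=2$ with $m\equiv2\pmod4$. If $\mu\ne1$, then $A\cong\ZZ_{2m}\times\ZZ_{q_i/2}$, and $z=h^m$ whenever $\ep=1$. So $G(j)\cong A\times\ZZ_2$. If $\mu=1$, then $\ep=1$, every $j$ is allowed, and $A=\lg h\rg\times\lg z\rg$. So $G(j)\cong\ZZ_2^2\times\ZZ_m$ for even $j$, and $G(j)\cong\ZZ_4\times\ZZ_m\cong\ZZ_2\times\ZZ_{2m}$ for odd $j$. \qed

Now let $(\MM,G)$ be any mixed pair of type I, with $d=2m$, and define $\s$ and $z$ as above. The element $\ov c$ lies outside $\ov H\cong\ZZ_2^2$ and commutes with $\ov a$. So $\ov a=(\ov b\ov c)^2$ is central, and $\ov G$ is $\lg\ov c\rg$ or $\lg\ov{c'}\rg$. Replacing $G$ by $G^b$ if necessary, we assume that $\ov G=\lg\ov c\rg$.

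Put $W=\lg c,c',e,e'\rg=Y\lg a\rg$, a subgroup of index $2$ in $X$. The subgroup $\lg x,c,e\rg$ of $Y$ is normalised by $a$, because $e^a=e^{x^{-1}}$, and together with $a$ it generates $W$. Hence
$$Y=G\lg x\rg=\lg x,c,e\rg,\qquad Y^b=G^b\lg x\rg=\lg x,c',e'\rg.$$

\begin{lem}\label{rel}
We have $z\in G\cap Z(W)$, $z^2=1$ and $\s^f=\s zz^b$. For $\gamma\in\{\a,\b\}$ there is $\delta\in\{0,1\}$ with $\gamma\s^\delta\in G$ and $\gamma^2=z^\delta$. Moreover $[a,\a]=[a,\b]=1$, so $X$ is a quotient of $\widetilde X$.
\end{lem}
\demo Put $m_1=m/\gcd(2,m)$, so that $\s=x^{m_1}$.

\vskip 2mm
{\it Step 1: $G\lg\s\rg$ is a subgroup, and there is a homomorphism $\psi:K\to\ZZ_{m_1}$ with kernel $K_1=G_0\lg\s\rg$ such that $\psi(x)=1$ and $\psi(u^c)=\psi(u^e)=-\psi(u)$.}

Let $\ell\in\{c,c'\}$. The group $\lg x,\ell\rg$ lies in $Y$ or $Y^b$, so it is metabelian. By Lemma~\ref{meta}, and since $\ell\notin K$, its abelianisation is $\lg x\rg\times\lg\ell\rg$. So there is a homomorphism $\lg x,y\rg\to\lg x\rg$ sending $x$ and $x^\ell$ to $x$. It sends $x^{a\ell}$ to $x^{-1}$. Hence both $\lg x,c\rg$ and $\lg x,c'\rg$ map onto $D_{2m}$, with $x$ going to a rotation of order $m$ and the involution to a reflection. Conjugating by $b$, the same holds for $\lg x,e\rg$.

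For each $i$ there is $\lambda(i)$ with $x^icx^{\lambda(i)}\in G$. These elements commute, and so do their images in $D_{2m}$. Thus $\lambda(i)\equiv i+\lambda(0)\pmod{m_1}$. Label the cosets $Gx^i$ in $Y$ by $i\in\ZZ_m$. Modulo $m_1$, the element $x$ acts as $i\mapsto i+1$, and $c$ acts as $i\mapsto-i+\text{const}$. The same argument applies to $e$.

So $Y$ acts on $\ZZ_{m_1}$ with point stabiliser $G\lg\s\rg$, and $K$ acts by translations. This action gives $\psi$.

\vskip 2mm
{\it Step 2: $(Y^b)'\le K_1$ and $\a,\b\in K_1$.}

The group $Y^b=G^b\lg x\rg$ becomes abelian once $x$ is made central. So $(Y^b)'$ is the normal closure in $Y^b$ of
$$[x,c']=x^{-1}(x^c)^{-1}\quad\text{and}\quad[x,e']=x^{-1}(x^e)^{-1}.$$
Both lie in $K_1\lhd K$. They are inverted by $c'$ and $e'$ respectively, and $Y^b=\lg c'\rg K=\lg e'\rg K$. So $(Y^b)'\le K_1$, and $K_1$ is normal in $YY^b=W$. Since $[c,c']=[e,e']=1$, both $c'$ and $e'$ are central in $W/K_1$. Hence $\a,\b\in K_1$.

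\vskip 2mm
{\it Step 3: $G\cap G^b\le Z(W)$.}

It suffices to show that $W_1=\lg G,G^b\rg$ equals $W$. As $\ov W_1=\ov W$, the group $W_1$ contains a reflection $\tau=x^ja$. It is normalised by $b$, so it contains $\tau\tau^b=x^{2j+1}$, and hence $\s$. Therefore $W_1$ contains $K_1$ and $K_1^b$. Now $xy\in K_1$ and $y^{-1}x\in Y'\le K_1^b$, so $x^2\in W_1$. Thus $x,a\in W_1$ and $W_1=W$.

\vskip 2mm
{\it Step 4.} The element $\s$ is central in $H$ and normalises $G$. So every conjugate of $\s$ in $X=HG$ lies in $\s G$. Hence $z=\s\s^c$ and $z^b=\s\s^{cb}$ lie in $G$, and $z\in G\cap G^b\le Z(W)$. Since $\s$ inverts $z$, we have $z^2=1$. Also
$$\s^c=\s^{c'}=\s z,\qquad\s^e=\s^{e'}=\s z^b,$$
which gives $\s^f=\s zz^b$.

By Step 2, $\gamma=g\s^\delta$ with $g\in G$. As $b$ inverts $\gamma$, we have $g^b=\s^\delta g^{-1}\s^\delta\in G$. So $g\in Z(W)$ by Step 3. Then $c$ and $c'$ both send $\gamma$ to $\gamma z^\delta$, and one of them inverts $\gamma$. Hence $\gamma^2=z^\delta$, and $a=cc'$ centralises $\gamma$. \qed

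\begin{lem}\label{typeI}
Up to Petrie duality, $\MM\cong\cA_i(m)$ for some $i$, and $G$ is conjugate to some $G(j)$.
\end{lem}
\demo Choose $j$ and $s$ with $cx^j\in G$ and $f'x^s\in G$. These elements commute, so \eqref{e2} gives $x^sy^{-s}=\a\ka^{j-2js}$. The element $a$ centralises the right side and inverts $x$ and $y$. Hence $x^{2s}=y^{2s}$, which is trivial because the graph is simple. So $x^s=\s^\ep$ for some $\ep$, and since $\ka^m=1$ we obtain
\begin{equation}\label{e4}
\a\ka^j=z^\ep.
\end{equation}
By Lemma~\ref{rel}, $\ka^2\in\lg z\rg$. So $\a\in\lg z\rg$ if $j$ is even, and $\b\in\lg z\rg$ if $j$ is odd. Petrie duality interchanges $\a$ and $\b$ and fixes $z$. Replacing $(\MM,G)$ by $(\MM^P,G^b)$ if necessary, and choosing $j,s$ anew, we may assume that $\a\in\lg z\rg$.

If $m$ is odd, then $z=1$ and $\a=\b^2=1$. So $\b=\ka^m=1$, and the relations of column 1 hold.

Let $m$ be even. Then $z\ne1$, because the graph is simple. By \eqref{e1} and Lemma~\ref{rel}, $zz^b=\ka^{-m/2}$. If $z\in\lg\a,\b\rg$, then $z^b=z$, since $b$ inverts $\a$ and $\b$, and so $\ka^{m/2}=1$. There are three cases.
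\begin{itemize}
\item $\b\in\lg z\rg$. If $\a\ne\b$, then $\ka=z$ and $4\mid m$. Up to Petrie duality we have column 1, 2 or 3.
\item $\b^2=1$ and $\b\notin\lg z\rg$. If $\a=z$, then $o(\ka)=2$ and $4\mid m$. We have column 4 or 5.
\item $\b^2=z$. Then $o(\ka)=4$ and $8\mid m$. We have column 6 or 7.
\end{itemize}
So $X$ is a quotient of the group of $\cA_i(m)$, and $|Q|=4$ if $i\ge4$.

The graph is simple and bipartite, so $|G|\ge4m$ and $|K|=m|G|/2\ge2m^2$. If $i\le3$, this proves $\MM\cong\cA_i(m)$. Let $i\ge4$, and suppose that $|K|=2m^2$. The kernel of $\ZZ_m^2\to K/Q$ is then a $b$-invariant subgroup of order $2$. It is generated by $(ff'^{-1})^{m/2}$, so $\s\in Q$. This is impossible, since $c$ inverts $Q=\lg\a,\b,z\rg$ while $\s^c\ne\s$. Hence again $\MM\cong\cA_i(m)$.

Finally, $G\ge G(j)$ by \eqref{e4} and Lemma~\ref{rel}. Both groups are regular, so they are equal. \qed

\section{Classification Theorem: Types II and III}

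The two lemmas of this section complete the proof of Theorem~\ref{main2}.

\begin{lem}\label{typeII}
Up to Petrie duality, the mixed pairs of type {\rm II} are as listed in Theorem~\ref{main2}.
\end{lem}
\demo Let $x=r^3$, and take $T$ and $\tau$ from Lemma~\ref{T}. The group $H_1=\lg r^2,\tau\rg\cong S_3$ is generated by conjugates of $\tau$, so it centralises $K$. Also $H=H_1\times\lg x\rg$. Put $X_1=T\rtimes H_1$. Then $X_1\cong S_4$ or $\GL(2,3)$, and
$$X=X_1K,\qquad[X_1,K]=1,\qquad X_1\cap K=T'.$$

We may take $\ov a=(12)$ and $\ov b=(23)$. Then $\ov c=(34)$ or $(12)(34)$, and by Petrie duality we assume that $\ov c=(34)$. Write
$$a=a_1x^\delta,\qquad b=b_1x^{1-\delta},\qquad c=c_1w,$$
where $a_1,b_1\in H_1$, $c_1\in X_1$, $w\in K$ and $\delta\in\{0,1\}$. All preimages in $X_1$ of transpositions are involutions, so $c_1^2=w^2=1$. Multiplying $c_1$ and $w$ by an element of $T'$, we may assume that $(b_1c_1)^3=1$.

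Since $a,b,c$ generate $X$, we have $K=T'\lg x,w\rg$. As $a_1c_1\in T\setminus T'$, the element $[a_1,c_1]=(a_1c_1)^2$ generates $T'$. The relation $[a,c]=1$ now says that $[x^\delta,w]$ generates $T'$.

If $T\cong Q_8$, then $\delta=1$ and $K=\lg x,w\rg\cong D_8$. The relations on $a_1,b_1,c_1$, with $(a_1c_1)^2$ central of order $2$, define a group of order at most $48$. So they determine the triple, and $\MM\cong\cB^*$.

If $T\cong\ZZ_2^2$, then $X=S_4\times\lg x,w\rg$. For $x=1$ we get $\cT_1$ or $\cT_2$. For $x\ne1$, the element $x$ is not central because $H_X=1$. So $[x,w]\neq1$, $\delta=0$ and $\MM\cong\cB(n)$ with $n\ge3$.

Write $\tau=g\rho$ with $g\in G$ and $\rho\in T$. Then $g\in X_1$ and $\ov g$ is a $4$-cycle. Hence $G=\lg g\rg G_0$, where $G_0$ is an abelian complement to $\lg x\rg$ in $K$. In $D_{2n}$ such a complement is $\ZZ_n$, or $\ZZ_2^2$ when $n=4$. In $\GL(2,3)$ the element $g$ has order $8$. This gives the groups in the table.

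Conversely, in each listed group $H\cap H^c$ maps into $\lg(12)\rg$. So it equals $\lg a,x\rg\cap\lg a,x^c\rg=\lg a\rg$, and the graph is simple. Any $g\in X_1$ over a $4$-cycle and any $G_0$ as above give an abelian complement $G=\lg g\rg G_0$ to $H$. The pair is mixed, since the image of $GC$ in $S_4$ is not a subgroup. \qed

\begin{lem}\label{typeIII}
The mixed pairs of type {\rm III} are as listed in Theorem~\ref{main2}, and $\cW(n,\eta)^P\cong\cW(n,\eta+n)$.
\end{lem}
\demo By Lemma~\ref{T}, $H\cong D_8$ and $K\le G$. So $K$ is centralised by $G^X$, which is the preimage of $A_4$.

The centraliser of a transposition of $\ov H$ lies in $\ov H$, whereas $\ov c\notin\ov H$. So $\ov a\in V_4$, and $g=bc$ maps to a $3$-cycle. The preimage $K\lg a,a^b\rg$ of $V_4$ is abelian, and $g^3\in K$. Put $a_i=a^{g^i}$, with $i\in\ZZ_3$. Then $a_i^c=a_{-i}$ and $a_i^b=a_{-i-1}$, so $E=\lg a_0,a_1,a_2\rg$ is an elementary abelian normal subgroup.

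The element $\omega=a_0a_1a_2$ lies in $K$. It is non-trivial, for otherwise $E\le H$. Hence $|E|=8$. Let $n$ be the order of $g$ modulo $E$. Then $3\mid n$, $X/E\cong D_{2n}$ and $g^n\in C_E(g)=\lg\omega\rg$. So $\MM\cong\cW(n,\eta)$ for some $\eta$. Comparing orders gives $K=\lg g^3,\omega\rg$. Since $\ov G$ is conjugate to $\lg\ov g\rg$, the group $G$ is conjugate to $\lg g,\omega\rg$.

Conversely, in $\cW(n,\eta)$ we have $H=\lg a_0,a_2,b\rg$ and $H\cap H^c=\lg a_0,a_2\rg\cap\lg a_0,a_1\rg=\lg a\rg$. The abelian group $G=\lg g,\omega\rg$ is a complement to $H$. The image of $GC$ in $X/\lg g^3,\omega\rg\cong S_4$ is not a subgroup, so the pair is mixed.

Finally, $bac=a_2g$ and $(a_2g)^3=\omega g^3$. So $(bac)^n=\omega^{\eta+n}$, which identifies the Petrie dual. \qed

\section{Non-orientable Maps and Enumeration}

\noindent{\bf Proof of Theorem~\ref{main3}}\hskip10pt
By Lemmas~\ref{MJ} and \ref{theta}, the regular maps $\MM(J)^P$ are non-orientable exactly in kind (N). In that kind they are Cayley maps of the additive group of $R$, since $\theta=0$ is allowed. Different ideals give different maps. It remains to inspect the mixed pairs.

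All defining relators of $\cA_i(m)$ have even length and contain $c$ an even number of times. So $\cA_i(m)$ is orientable and bipartite, and its Petrie dual is orientable too.

The listed maps of type II are orientable, by the sign character of $X/K\cong S_4$. The map $\cB^*$ is bipartite: send $w$ to $-1$, and send $x$ and $\GL(2,3)$ to $1$. For the others, the orientation preserving group $A_4\times K$ is metabelian. So by Lemma~\ref{MJ} they are already among the maps $\MM(J)$.

The character of $E\rtimes D$ sending $a,b,c$ to $-1$ sends $(bc)^n\omega^\eta$ to $(-1)^\eta$. So $\cW(n,\eta)$ is non-orientable exactly when $\eta=1$. By Lemma~\ref{typeIII}, the Petrie dual of $\cW(n,1)$ is non-orientable exactly when $n$ is even.

Finally, a subgroup of index $2$ in the group of $\cW(n,1)$ which contains $r$ maps onto $S_4$, so it is not metabelian. Hence $\cW(n,1)$ is not of the form $\MM(J)^P$. \qed

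\begin{lem}\label{count}
Up to isomorphism, and with Petrie duals included, the maps in mixed pairs are counted as follows.
\begin{enumerate}
\item[\rm(I)] For valency $2m$ there are $1$, $4$, $8$ or $12$ maps, according as $m$ is odd, $m\equiv2\pmod4$, $m\equiv4\pmod8$ or $8\mid m$.
\item[\rm(II)] There are four maps of valency $3$. Of valency $6$ there are two with $4n$ vertices for each $n\ge3$, and two more with $16$ vertices.
\item[\rm(III)] There are two maps with $2n$ vertices for each $n$ divisible by $3$.
\end{enumerate}
\end{lem}
\demo (I) The elements $\a,\b,z$ are fixed words in $a,b,c$, so the relations among them distinguish the columns. Petrie duality interchanges $\a$ and $\b$. It fixes columns 1 and 2, and it takes each other column to a map outside the table.

(II) The listed maps are distinguished by $d$, $|X|$ and $X''=T$. In each of them $c$ acts non-trivially on $T/T'$, while $ac$ acts trivially. So none of their Petrie duals is in the list.

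(III) The map $\cW(n,\eta)$ has $2n$ vertices and faces of length $2^\eta n$. \qed

\begin{cor}\label{elem}
Let $G\cong\ZZ_p^n$.
\begin{enumerate}
\item[\rm(1)] The only map in a mixed pair is $\cA_2(2)$, for $G\cong\ZZ_2^3$.
\item[\rm(2)] The maps in oriented pairs are given by $r:v\mapsto tv$ and $\ell:v\mapsto1-v$ on $\mathbb F_p[t]/(\phi)$, where $\phi$ is monic of degree $n$ and divides some $t^N+1$.
\item[\rm(3)] Let $n\ge2$. For $p=2$, the number of non-orientable regular Cayley maps of $G$ is $2^{n/2-1}$ if $n$ is even, and $0$ if $n$ is odd. For odd $p$, it is the coefficient of $s^n$ in
$$\sum_{j\ge1}\prod_{i\ge1}(1-s^i)^{-b_{ij}}.$$
Here $b_{ij}$ is the number of orbits of length $i$ of $\lg\xi\mapsto\xi^p,\ \xi\mapsto\xi^{-1}\rg$ on the elements of $\ov{\mathbb F}{}_p^{\,*}$ whose order has $2$-part $2^j$.
\end{enumerate}
\end{cor}
\demo Part (1) is read off from Theorem~\ref{main2}.

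For (2), let $G=G_\theta$. If $p=2$, the maps $v\mapsto t^i+(1+\theta t^i)v$ are involutions, so $\theta t^i=-2$ for all $i$. Hence $2(t-1)=0$, and either $J=(2,\phi)$ or $I=(2,\phi/(t-1))$.

If $p$ is odd, then $J$ is of kind (N). The linear parts of the elements of $G$ form the cyclic group $1+\theta R$, so $|\theta R|\le p$. As $1+\theta R$ consists of units, $\theta^2=p\theta=0$. The $p$-th power of $v\mapsto1+(1+\theta)v$ sends $0$ to $p$. So $pR=0$ and $J=(p,\phi)$. Conversely, for every $p$ and $\phi$ the translations form a regular subgroup $\ZZ_p^n$.

For (3), we count those $\phi$ with $\phi(1)\ne0$ whose multiset of roots is closed under inversion. For $p=2$ these are the palindromic polynomials of even degree with middle coefficient $1$. For odd $p$, the polynomial $\phi$ divides some $t^N+1$ exactly when the orders of its roots all have the same $2$-part $2^j>1$. \qed

\section{Genera of the Maps}

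A surface of Euler characteristic $\chi$ has genus $1-\chi/2$ if it is orientable, and $2-\chi$ otherwise. Orientability was decided in Section 7, so the following lemma gives all the genera.

\begin{lem}\label{genus}
The maps in Theorem~\ref{main2}{\rm(2)} have these Euler characteristics.
{\small
$$\begin{array}{|c|c|c|}\hline
\MM&\chi(\MM)&\chi(\MM^P)\\\hline
\cA_i(m)&mq_i\,(2-2m+m/o(\a))&mq_i\,(2-2m+m/o(\b))\\
\cT_1&2&1\\
\cT_2&0&2\\
\cB(n)&8\gcd(3,n)-8n&6\gcd(4,n)-8n\\
\cB^*&-16&-20\\
\cW(n,\eta)&2^{3-\eta}-2n&\chi(\cW(n,\eta+n))\\\hline
\end{array}$$}
In the row of $\cW(n,\eta)$ we take $\eta\in\{0,1\}$.
\end{lem}
\demo We have
$$\chi(\MM)=|X|\Big(\frac1{2d}-\frac14+\frac1{2\,o(bc)}\Big),$$
and $\chi(\MM^P)$ is obtained by replacing $bc$ with $bac$. For the first five rows, the pairs $(o(bc),o(bac))$ are
$$(4\,o(\a),4\,o(\b)),\quad(3,4),\quad(6,4),\quad(\lcm(3,n),\lcm(4,n)),\quad(6,8).$$
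In the last row $|X|=16n$ and $o(bc)=2^\eta n$. \qed

\end{document}
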